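\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\asi}{asi}

\title{The 1--2--3 Conjecture Holds Baire Measurably}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every locally finite Borel graph without isolated edges has a Baire measurable edge weighting with weights in $\{1,2,3\}$ under which adjacent vertices receive different sums. No bound on the degrees or on the chromatic number is assumed. The weighting can be chosen Borel if the asymptotic separation index of the graph is at most $1$. This settles the Borel 1--2--3 Conjecture for graphs of polynomial growth, for two-ended graphs, and for graphs of finite Borel asymptotic dimension. It also gives $\mu$-measurable weightings of all $\mu$-hyperfinite graphs.
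\end{abstract}

\maketitle

\section{Introduction}

Let $G=(X,E)$ be a simple locally finite graph. A map $w:E\longrightarrow\{1,\dots,k\}$ is a \textit{vertex-coloring $k$-edge weighting} if the sums $s_w(x)=\sum_{y\in N_G(x)}w(xy)$ are different at the two ends of every edge. The 1--2--3 Conjecture of Karo\'nski, \L uczak, and Thomason~\cite{KLT04} predicted that $k=3$ is enough for all finite graphs without isolated edges. Kalkowski, Karo\'nski, and Pfender~\cite{KKP10} reached $k=5$ with a greedy algorithm. The conjecture was proved by Keusch, using maximum cuts and flows.

\begin{theorem}[Keusch~\cite{Keu24}]\label{keusch}
Every finite graph without isolated edges has a vertex-coloring $3$-edge weighting.
\end{theorem}

The theorem passes to infinite graphs by compactness~\cite{Sta23}, but the weightings obtained in this way need not be definable in any sense. Chen and Dai recently brought the problem into Borel combinatorics with the following question.

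\begin{question}[Chen and Dai~{\cite[Question~1.2]{CD26}}]\label{mainq}
Does every locally finite Borel graph without isolated edges have a Borel vertex-coloring $3$-edge weighting?
\end{question}

By adapting greedy algorithms, they showed that five weights are always enough, and that four are enough for regular graphs. They reached three weights for several special classes, including the standard grids of free $\mathbb Z^d$-actions, two-ended bipartite graphs, and forests with a Borel selection of finitely many ends. Their measurable and Baire measurable theorems assume a $3$-coloring of the same definability. The obstacle to going further is that Keusch's proof starts from a globally optimal object, and a Borel graph need not have a definable object of that kind.

Our main result answers Question~\ref{mainq} under a hypothesis that involves only the large-scale geometry of the graph. It is stated in terms of the \textit{asymptotic separation index} $\asi(G)$ of Conley, Jackson, Marks, Seward, and Tucker-Drob~\cite{CJMST23}, whose definition is recalled in Section~\ref{sec:prelim}.

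\begin{theorem}\label{main}
Suppose $G$ is a locally finite Borel graph without isolated edges. If $\asi(G)\le1$, then $G$ has a Borel vertex-coloring $3$-edge weighting.
\end{theorem}

Every locally finite Borel graph satisfies $\asi(G)\le 1$ after a meager set is discarded. We therefore obtain the Baire measurable form of the conjecture in full. In particular, both the $3$-colorability and the quasi-invariance assumptions can be removed from~\cite[Theorem~1.9]{CD26}.

\begin{theorem}\label{baire}
Every locally finite Borel graph without isolated edges on a Polish space has a Baire measurable vertex-coloring $3$-edge weighting.
\end{theorem}

For hyperfinite graphs there is a measurable counterpart, in which the measure need not be invariant.

\begin{theorem}\label{measure}
Suppose $G=(X,E)$ is a locally finite Borel graph without isolated edges, and $\mu$ is a Borel probability measure on $X$. If $G$ is $\mu$-hyperfinite, then $G$ has a $\mu$-measurable vertex-coloring $3$-edge weighting.
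\end{theorem}

For many of the standard examples, nothing has to be discarded.

\begin{corollary}\label{classes}
A locally finite Borel graph $G$ without isolated edges has a Borel vertex-coloring $3$-edge weighting in each of the following cases:
\begin{enumerate}
\item $G$ has finite Borel asymptotic dimension;
\item $G$ has polynomial growth;
\item every component of $G$ has two ends;
\item $G$ is a Schreier graph, for any finite generating set, of a free Borel action of a finitely generated virtually nilpotent group, a polycyclic group, the lamplighter group $\mathbb Z_2\wr\mathbb Z$, or the group $BS(1,2)$.
\end{enumerate}
\end{corollary}

Three weights are optimal in all these statements. Indeed, on a $2$-regular graph, the parity of the sums of a vertex-coloring $2$-edge weighting is a proper $2$-coloring~\cite[Example~3.6]{CD26}, and the graph of an irrational rotation has no measurable or Baire measurable $2$-coloring. We do not settle Question~\ref{mainq} for arbitrary Borel graphs, nor its measurable version for graphs that are not $\mu$-hyperfinite.

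The proof cuts the graph into finite pieces and treats them in a bounded number of rounds, a strategy that goes back to Conley and Miller~\cite{CM16}. The difficulty is to join the pieces without spending an extra weight. We arrange that the sums are even on one side of each interface and odd on the other. This rests on a finite lemma which extends a lemma of Keusch~\cite{Keu24} to arbitrary offsets, and whose proof builds on the solution of the 1--2 Conjecture by Deng and Qiu~\cite{DQ25}. However, the pieces treated last face a parity obstruction, since every edge contributes to two sums. Our main new ingredient removes it: within distance $10$ of every vertex of every graph without isolated edges, there is an \textit{absorbing set}, which can be completed with even sums on its boundary however the edges leaving it are weighted. Theorem~\ref{keusch} is not used in the proof.

Section~\ref{sec:prelim} contains notation and the known results that we need. Section~\ref{sec:parity} constructs weightings with prescribed parities, and Section~\ref{sec:absorbing} constructs absorbing sets. The results above are proved in Section~\ref{sec:definable}, and Section~\ref{sec:questions} discusses what remains open.

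\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and signings}

All graphs are simple and locally finite. We write $d_G$ for the path distance, $B_G(A,r)$ for the set of vertices at distance at most $r$ from $A$, and $N_G[A]=B_G(A,1)$. The graph $G^r$ joins distinct vertices at distance at most $r$, and $G^r[U]$ is its subgraph induced on $U$.

It is convenient to subtract $2$ from all weights. A \textit{signing} of a set of edges is a map $\omega$ from this set to $\{-1,0,1\}$, and $s_\omega(v)$ is the sum of $\omega$ over the edges at $v$. The \textit{value} of a vertex $v$ of $G$ is
\[
\sigma(v)=2\deg_G(v)+s_\omega(v).
\]
Thus $\omega+2$ is a vertex-coloring $3$-edge weighting exactly when $\sigma$ is a proper coloring. The parity of $\sigma(v)$ is the parity of the number of nonzero edges at $v$.

The first part of the next lemma is standard. The second is essentially~\cite[Lemma~5]{Keu24}.

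\begin{lemma}\label{route}
Let $\Gamma$ be a finite connected graph with a distinguished vertex $r_0$.
\begin{enumerate}
\item There is a set $J$ of edges whose degrees have any prescribed parities at the vertices other than $r_0$.
\item Suppose $\Gamma$ is bipartite with parts $R\ni r_0$ and $S$, and let $t:S\longrightarrow\{-1,0,1\}$. There is a signing $\omega$ of $\Gamma$ such that $s_\omega=t$ on $S$ and $s_\omega$ has any prescribed parities on $R\setminus\{r_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the symmetric difference of paths to $r_0$ from the vertices that need odd degree. For (2), choose $J$ with the prescribed parities on $R\setminus\{r_0\}$ and with $\deg_J(b)\equiv t(b)\pmod 2$ for $b\in S$. At each $b\in S$, give the edges of $J$ signs $\pm1$ adding up to $t(b)$. These choices do not interfere, since every edge has exactly one end in $S$. Give all other edges the sign $0$.
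\end{proof}

We also use the following case of the Combinatorial Nullstellensatz~\cite[Theorem~1.2]{Alo99}: a real polynomial of degree $n$ in $x_1,\dots,x_n$ in which $x_1\cdots x_n$ has nonzero coefficient does not vanish identically on $\{0,1\}^n$.

\subsection{Borel graphs and asymptotic separation index}

A \textit{Borel graph} $G=(X,E)$ has a standard Borel space $X$ as its vertex set and a Borel edge relation. A set of vertices is \textit{$G$-invariant} if it is a union of components. As in~\cite{CD26}, an edge weighting is \textit{Baire measurable}, respectively \textit{$\mu$-measurable}, if it is Borel on some $G$-invariant comeager, respectively conull, Borel set. The graph is \textit{$\mu$-hyperfinite} if, on some $G$-invariant conull Borel set, it is an increasing union of a sequence of Borel subgraphs with finite components.

By the Lusin--Novikov theorem~\cite[Theorem~18.10]{Kec95}, if each member of a Borel family of finite sets has finitely many configurations satisfying a Borel condition, and at least one, then we can choose one for each member in a Borel way. All choices in our Borel constructions are of this kind.

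For a locally finite Borel graph $G$, we write $\asi(G)\le s$ if for every $r$ there is a Borel partition $X=U_0\sqcup\dots\sqcup U_s$ such that all components of each $G^r[U_i]$ are finite. The following facts are known. The first two have their origin in~\cite{CM16}.

\begin{theorem}\label{known}
Let $G=(X,E)$ be a locally finite Borel graph.
\begin{enumerate}
\item If $X$ is Polish, then $\asi(G[X'])\le1$ for some $G$-invariant comeager Borel set $X'$ \textup{\cite[Theorem~4.8(b)]{CJMST23}}.
\item If $G$ is $\mu$-hyperfinite, then $\asi(G[X'])\le1$ for some $G$-invariant $\mu$-conull Borel set $X'$ \textup{\cite[Theorem~1.5]{BW21}}.
\item We have $\asi(G)\le1$ in each of the four cases of Corollary~\ref{classes}. See \textup{\cite{CJMST23}} for the first and the fourth, \textup{\cite{BY23}} for the second, and \textup{\cite[Theorem~1.5]{BW21}} for the third.
\end{enumerate}
\end{theorem}

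\section{Weightings with prescribed parities}\label{sec:parity}

In this section we show how to weight a finite piece of a graph so that its whole boundary has one parity, provided that some adjacent part of the graph is treated later.

\subsection{Total weightings with arbitrary offsets}

Let $H=(V,E)$ be a graph, let $h:V\longrightarrow\mathbb Z$, and let $p\in\{0,1\}$. A \textit{solution} for $(H,h,p)$ consists of a signing $\omega$ of $E$ and a map $t:V\longrightarrow\{-1,0,1\}$ such that $h+s_\omega+t$ is a proper coloring of $H$ with all colors congruent to $p$ modulo $2$. If $H$ is finite, the \textit{total} of the solution is $\sum_{v\in V}t(v)$.

\begin{lemma}\label{finite}
Let $H$ be a finite graph, and let $h$ and $p$ be as above.
\begin{enumerate}
\item There is a solution for $(H,h,p)$.
\item If all solutions have the same total, then this total is $0$.
\end{enumerate}
\end{lemma}

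When $h$ is even and $p=1$, part (1) is~\cite[Lemma~3]{Keu24}. We need arbitrary $h$, because $h$ will record weights chosen in earlier rounds. The coloring by successive maximum-weight independent sets and the exchange argument in the following proof are adapted from Deng and Qiu~\cite{DQ25}. We run them for real offsets, which also leads to part (2).

\begin{proof}
We may assume $V\ne\emptyset$ and, after subtracting $p$ from $h$, that $p=0$. All degrees are taken in $H$. For disjoint $A,B\subseteq V$, let $\chi=\mathbf 1_A-\mathbf 1_B$, let $e(A,B)$ be the number of edges between $A$ and $B$, and put
\[
\kappa(A,B)=\sum_{v\in V}|\chi(v)|+\sum_{uv\in E}|\chi(u)+\chi(v)|
=\sum_{v\in A\cup B}(\deg(v)+1)-2e(A,B).
\]

\begin{claim}\label{real}
For every $g:V\longrightarrow\mathbb R$ there is a proper coloring $f:V\longrightarrow2\mathbb Z$ such that, for all disjoint $A,B\subseteq V$,
\[
\sum_{v\in A}(f(v)-g(v))-\sum_{v\in B}(f(v)-g(v))\le\kappa(A,B).
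\]
\end{claim}

\begin{proof}[Proof of the claim]
For an even integer $i$, put $\varphi_i(v)=\frac12(i-g(v)+\deg(v)+1)$. We go through the even integers in increasing order, starting where all $\varphi_i(v)$ are negative. At step $i$, let $V_i$ be the set of uncolored vertices with $\varphi_i(v)\ge0$. Choose an independent set $I_i\subseteq V_i$ that maximizes $\sum_{v\in I_i}\varphi_i(v)$ and, subject to this, is maximal under inclusion. Set $f=i$ on $I_i$. Every vertex of $V_i\setminus I_i$ has a neighbor in $I_i$, so all vertices are eventually colored, and $f$ is proper.

Write $\varphi(v)=\varphi_{f(v)}(v)$, so that $f(v)-g(v)=2\varphi(v)-\deg(v)-1$. The required inequality becomes
\begin{equation}\label{eq:hall}
\sum_{v\in A}\bigl(\varphi(v)-1-|N_H(v)\setminus B|\bigr)\le\sum_{v\in B}\varphi(v).
\end{equation}
For $v\in A$, let $a(v)$ be the number of neighbors $u\in A$ with $f(u)>f(v)$. For even $i<f(v)$, put
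\[
c_i(v)=\min\{1,\max\{0,\varphi_i(v)-a(v)\}\}.
\]
For these $i$, the numbers $\varphi_i(v)$ are $\varphi(v)-1,\varphi(v)-2,\dots$, so
\[
\sum_{i<f(v)}c_i(v)=\max\{0,\varphi(v)-1-a(v)\}.
\]
Let $A_i$ be the set of $v\in A$ such that $i<f(v)$, $c_i(v)>0$, and $N_H(v)\cap I_i\subseteq B$. For a given $v$, the last condition fails for at most $|N_H(v)\setminus B|-a(v)$ of the values $i<f(v)$. Hence the left side of~\eqref{eq:hall} is at most $\sum_i\sum_{v\in A_i}c_i(v)$.

Fix $i$, and choose an independent set $Y\subseteq A_i$ greedily, in nondecreasing order of $f$. Every $v\in A_i\setminus Y$ has a neighbor $y\in Y$ with $f(y)<f(v)$. Therefore
\[
\sum_{v\in A_i}c_i(v)\le\sum_{y\in Y}(c_i(y)+a(y))\le\sum_{y\in Y}\varphi_i(y).
\]
The set $Y$ is disjoint from $I_i$, and $(I_i\setminus B)\cup Y$ is an independent subset of $V_i$. By the choice of $I_i$, the last sum is at most $\sum_{v\in I_i\cap B}\varphi(v)$. Summing over $i$ gives~\eqref{eq:hall}.
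\end{proof}

Fix a real number $\varepsilon$ with $0<|\varepsilon|<1/|V|$, and apply the claim to $g=h+\varepsilon$. For the resulting coloring $f$ and all disjoint $A,B$, we get
\begin{equation}\label{eq:eps}
\langle\mathbf 1_A-\mathbf 1_B,\,f-h\rangle\le\kappa(A,B)+\varepsilon(|A|-|B|).
\end{equation}
The left side and $\kappa(A,B)$ are integers, so~\eqref{eq:eps} also holds without its last term. We show that $f$ is the coloring of a solution.

First we find a real solution. Let $\zeta\in\mathbb R^V$. For $\lambda>0$, put $A_\lambda=\{\zeta>\lambda\}$, $B_\lambda=\{\zeta<-\lambda\}$, and $\chi_\lambda=\mathbf 1_{A_\lambda}-\mathbf 1_{B_\lambda}$. Then $\zeta=\int_0^\infty\chi_\lambda\,d\lambda$. For a fixed edge $uv$, the number $\chi_\lambda(u)+\chi_\lambda(v)$ does not take both positive and negative values as $\lambda$ varies. Thus
\[
\langle\zeta,f-h\rangle\le\int_0^\infty\kappa(A_\lambda,B_\lambda)\,d\lambda
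=\sum_{v\in V}|\zeta(v)|+\sum_{uv\in E}|\zeta(u)+\zeta(v)|.
\]
The right side is the maximum of $\langle\zeta,\cdot\rangle$ on the compact convex set
\[
\{s_\omega+t:\omega\in[-1,1]^E,\ t\in[-1,1]^V\}.
\]
Since $\zeta$ was arbitrary, $f-h$ lies in this set.

Next we round. Take an extreme point $\omega$ of the nonempty polytope
\[
\{\omega\in[-1,1]^E:|f(v)-h(v)-s_\omega(v)|\le1\text{ for all }v\in V\},
\]
and put $t=f-h-s_\omega$. Let $F$ be the set of edges on which $\omega$ is not an integer, and let $W$ be the set of their ends $v$ with $|t(v)|=1$. By extremality, no nonzero vector supported on $F$ has sum zero at every vertex of $W$. In particular, $|F|\le|W|$ and $F$ contains no even cycle. On the other hand, each $v\in W$ meets at least two edges of $F$, because $s_\omega(v)$ is an integer. It follows that $F$ is a vertex-disjoint union of odd cycles with all their vertices in $W$.

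On such a cycle, the weights of consecutive edges have an integer sum, so all weights are $\pm\frac12$. Pick a vertex $v$ of the cycle, and go around the cycle from $v$, alternately adding and subtracting $t(v)/2$. The weights become elements of $\{-1,0,1\}$, the number $t(v)$ becomes $0$, and $t$ is unchanged elsewhere. Doing this on every cycle proves (1).

For (2), suppose that all solutions have total $\tau$. Take a solution $(\omega,t)$ with coloring $f$, and let $A=t^{-1}(1)$ and $B=t^{-1}(-1)$. Then $\tau=|A|-|B|$. Every edge with no end in $B$ has sign $1$: otherwise we could raise its sign by $1$ and lower $t$ by $1$ at both ends, obtaining a solution with a different total. In the same way, every edge with no end in $A$ has sign $-1$. Hence
\[
\langle\mathbf 1_A-\mathbf 1_B,\,f-h\rangle=\langle\mathbf 1_A-\mathbf 1_B,\,s_\omega+t\rangle=\kappa(A,B),
\]
and~\eqref{eq:eps} gives $\varepsilon\tau\ge0$. Since $\varepsilon$ may have either sign, $\tau=0$.
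\end{proof}

\subsection{Weighting a finite piece}

We now realize the numbers $t(v)$ on actual edges. As in~\cite{Keu24}, we use edges to an independent set whose vertices get the opposite parity. Any parity discrepancy is passed to a set $K$ that will be treated later.

\begin{lemma}\label{extend}
Let $G=(X,E)$ be a graph, let $K\subseteq X$, and let $C\subseteq X\setminus K$ be finite. Suppose that every component of $G[C]$ has a neighbor in $K$. Then there is a set $P$ with $C\subseteq P\subseteq N_G[C]\setminus K$ and the following property. For every $p\in\{0,1\}$, every signing of the edges between $P$ and $X\setminus(P\cup K)$ extends to all edges meeting $P$ so that
\begin{enumerate}
\item $\sigma$ is a proper coloring of $G[P]$;
\item $\sigma(v)\equiv p\pmod2$ for every $v\in P$ with a neighbor outside $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0$ be the set of vertices of $C$ adjacent to $K$. Start with $R=\emptyset$. As long as $S_0\cup N_G[R]$ does not contain $C$, add to $R$ a vertex of $C$ that is outside this set and adjacent to it. Such a vertex exists by the hypothesis on $C$. At the end, put $P=S_0\cup N_G[R]$ and $S=P\setminus R$. The set $R$ is independent and has no neighbor in $K$, so $C\subseteq P\subseteq N_G[C]\setminus K$.

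Let $\Gamma$ consist of the edges between $R$ and $S$, together with a new vertex $r_0$ joined to all of $S_0$. By construction, $\Gamma$ is connected. For $v\in S_0$, identify the edge $vr_0$ with one edge of $G$ from $v$ to $K$. Give all other edges between $P$ and $K$ the sign $0$.

For $v\in S$, let $h(v)$ be $2\deg_G(v)$ plus the sum of the prescribed signs at $v$. Lemma~\ref{finite} gives a solution $(\omega,t)$ for $(G[S],h,p)$. By Lemma~\ref{route}, we can sign $\Gamma$ so that the sum is $t(v)$ at each $v\in S$ and has parity $1-p$ at each vertex of $R$. Then $\sigma$ is proper and has parity $p$ on $S$, and it has parity $1-p$ on the independent set $R$. All neighbors of $R$ lie in $P$, so both conclusions hold.
\end{proof}

\section{Absorbing sets}\label{sec:absorbing}

Throughout this section, $G=(X,E)$ is a locally finite graph without isolated edges. A nonempty finite set $K\subseteq X$ is \textit{absorbing} if every signing of the edges with exactly one end in $K$ extends to the edges of $G[K]$ so that
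\begin{enumerate}
\item $\sigma$ is a proper coloring of $G[K]$;
\item $\sigma(v)$ is even for every $v\in K$ with a neighbor outside $K$.
\end{enumerate}

\begin{theorem}\label{absorb}
For every $x\in X$, there is an absorbing set contained in $B_G(x,10)$.
\end{theorem}

The theorem follows from Propositions~\ref{bip} and~\ref{nonbip} below. In both proofs, once the edges leaving $K$ have been signed, $h(v)$ denotes $2\deg_G(v)$ plus the sum of these signs at $v$. Note that $h(v)$ is even if all neighbors of $v$ lie in $K$, and that every extension satisfies
\begin{equation}\label{eq:handshake}
\sum_{v\in K}\sigma(v)\equiv\sum_{v\in K}h(v)\pmod2.
\end{equation}
Because of~\eqref{eq:handshake}, one vertex may be forced to have the wrong parity, and it must then be separated from its neighbors by other means.

\subsection{Switches}

A \textit{switch} consists of two pairs of integers $(a,\alpha)$ and $(b,\beta)$ with
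\[
a<b\qquad\text{and}\qquad\beta-\alpha\le b-a.
\]
We think of each pair as a way of signing some edges: it adds its first entry to the value of the exceptional vertex, and it forbids its second entry as that value. For example, suppose an edge $vu$ at the exceptional vertex $v$ is to be signed $\pm1$, and the value of $u$ without this edge is $o$. This gives the \textit{edge switch} $(-1,o-1),(1,o+1)$.

For edge switches, the next lemma is contained in the proof of~\cite[Lemma~8]{Keu24}. The use of permanents in weighting problems goes back to~\cite{BGN09}.

\begin{lemma}\label{switch}
Given an integer $c$ and $n\ge2$ switches, we can choose one pair from each switch so that $c$ plus the sum of the chosen first entries differs from all the chosen second entries.
\end{lemma}

\begin{proof}
Let the $i$th switch be $(a_i,\alpha_i),(b_i,\beta_i)$. We need a point of $\{0,1\}^n$ at which
\[
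\prod_{i=1}^n\Bigl(c+\sum_{j=1}^n\bigl(a_j+(b_j-a_j)x_j\bigr)-\alpha_i-(\beta_i-\alpha_i)x_i\Bigr)
\]
is nonzero. The coefficient of $x_1\cdots x_n$ is the permanent of a matrix with nonnegative diagonal entries and positive off-diagonal entries. It is positive because $n\ge2$, so the Combinatorial Nullstellensatz applies.
\end{proof}

\subsection{Bipartite balls}

\begin{proposition}\label{bip}
If $K=B_G(x,4)$ induces a bipartite graph, then $K$ is absorbing.
\end{proposition}

\begin{proof}
Let $\pi(v)\in\{0,1\}$ be the parity of $d_G(x,v)$. This is a proper coloring of $G[K]$ which vanishes at every vertex with a neighbor outside $K$. We first choose the set $J$ of nonzero edges in $G[K]$, and then their signs. By Lemma~\ref{route}, we can choose $J$ so that $h(v)+\deg_J(v)\equiv\pi(v)\pmod2$ for all $v\ne x$. If this also holds at $x$, then any signs work.

Otherwise the congruence fails at exactly one vertex, which we call the \textit{defect}. Adding to $J$ a new edge at the defect moves the defect to the other end of that edge.

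\begin{claim}
Suppose the defect is $v\in B_G(x,2)$. Then $J$ can be signed so that $\sigma$ is proper on $G[K]$, unless
\begin{enumerate}
\item[(a)] some neighbor of $v$ meets no edge of $J$, or
\item[(b)] $\deg_G(v)\ge2$ and $v$ lies on an isolated edge of the graph $(K,J)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Assume that neither (a) nor (b) holds. Only the edges at $v$ join vertices of equal parity. Call a neighbor $u$ of $v$ \textit{bare} if $uv$ is the only edge of $J$ at $u$. We first sign the edges of $J$ at $v$ so that $\sigma(v)\ne\sigma(u)$ for all bare $u$. If there are at least two such edges, we use Lemma~\ref{switch}, taking an arbitrary edge switch for each of them that does not lead to a bare neighbor. If there is just one and it leads to a bare neighbor $u$, then $v$ is a leaf of $G$. In that case $\sigma(v)<\sigma(u)$ for either sign, since $G$ has no isolated edges.

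Every neighbor $u$ that is not bare meets an edge $e_u\in J\setminus\{uv\}$. As $G[K]$ has no triangles, the other end of $e_u$ is not in $N_G[v]$. Sign the remaining edges other than the $e_u$ arbitrarily, and then sign each $e_u$ so that $\sigma(u)\ne\sigma(v)$.
\end{proof}

The function $h$ is even on $B_G(x,3)$. So if $\pi(v)=0$, every neighbor of the defect $v$ has odd degree in $J$, and (a) is impossible. If $\pi(v)=1$, then $v$ has even degree in $J$, and (b) is impossible.

Initially the defect is $x$. If the claim does not give a signing, then (b) holds, so $x$ has a neighbor $y$ with $xy\notin J$. Add $xy$ to $J$, moving the defect to $y$. If the claim again gives no signing, then (a) holds, so some neighbor $y'$ of $y$ meets no edge of $J$. Add $yy'$ to $J$. Now the defect is $y'$, and $\pi(y')=0$. The only edge of $J$ at $y'$ is $yy'$, which is not isolated because $xy\in J$. Hence the claim gives the required signing.
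\end{proof}

\subsection{Balls containing an odd cycle}

\begin{proposition}\label{nonbip}
If $G[B_G(x,4)]$ is not bipartite, then $B_G(x,10)$ contains an absorbing set.
\end{proposition}

\begin{proof}
We first construct the set. Two adjacent vertices of $B_G(x,4)$ have the same distance from $x$, so this ball contains an odd cycle $Z$ of length at most $9$. As long as $N_G[Z]$ contains a shorter odd cycle, replace $Z$ by it. After at most three replacements, we have an odd cycle $Z=z_0z_1\dots z_{\ell-1}$ in $B_G(x,7)$ such that $N_G[Z]$ contains no shorter odd cycle. Put $z=z_0$, $H=G-z$, and
\[
R_0=\begin{cases}
\{z_1\},&\ell=3,\\
\{z_1,z_3,\dots,z_{\ell-2}\}\cup N_G(z_2),&\ell\ge5.
\end{cases}
\]
This is an independent set of $H$. Indeed, if $\ell\ge5$, then $Z$ has no chord and $z_2$ lies in no triangle. Moreover, a common neighbor of $z_2$ and $z_j$ outside $Z$, for odd $j$ with $5\le j\le\ell-2$, would give an odd cycle of length $j$ in $N_G[Z]$.

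For an independent set $R$ of $H$, consider the graph on $N_H[R]$ formed by the edges of $H$ that meet $R$. We call its components the \textit{clusters} of $R$. A cluster is \textit{mixed} if it contains both a neighbor of $z$ in $R$ and a neighbor of $z$ outside $R$. The set $R_0$ has a single cluster, which is mixed because it contains $z_1$ and $z_{\ell-1}$. Let $R_1$ be maximal among the independent sets of $H$ that lie between $R_0$ and $R_0\cup B_G(z,2)$ and have only mixed clusters. Put
\[
R_2=N_G(z)\setminus N_H[R_1].
\]

\begin{claim}\label{far}
Every vertex of $R_2$ has $H$-distance at least $3$ from $N_H[R_1]$, and no two vertices of $R_2$ have $H$-distance $1$ or $3$.
\end{claim}

\begin{proof}[Proof of the claim]
In each excluded case we enlarge $R_1$, contradicting its maximality. Let $a\in R_2$. If $a$ is adjacent to $N_H[R_1]$, add $a$. If $a$ has distance $2$ from $N_H[R_1]$, add the middle vertex of a shortest path. In both cases the new vertex has no neighbor in $R_1$, and its cluster contains an old mixed cluster. This proves the first assertion.

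If $a,a'\in R_2$ are adjacent, add $a$. If $a,u,u',a'$ is a shortest path in $H$, add $a$ and $u'$; here $u'\notin N_H[R_1]$ by the first assertion. In both cases the set stays independent, and the new vertices lie in a cluster containing $a$ and $a'$, which is mixed.
\end{proof}

By the claim, $R=R_1\cup R_2$ is independent. Let $K=N_G[R]$, so that
\[
N_G[z]\subseteq K\subseteq B_G(x,10).
\]
Call the vertices of $R$ \textit{red} and those of $K\setminus(R\cup\{z\})$ \textit{blue}. The clusters of $R$ are the mixed clusters of $R_1$ together with the clusters of $R_2$, which we call \textit{pure}. In a pure cluster, the neighbors of $z$ are exactly the red vertices. Furthermore, no edge joins a pure cluster to another cluster. For mixed clusters this is the first assertion of Claim~\ref{far}. An edge between two pure clusters would give two vertices of $R_2$ in different clusters at $H$-distance at most $3$. By the claim their distance would be $2$, which puts them in the same cluster.

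We show that $K$ is absorbing. Fix a signing of the edges leaving $K$. Only blue vertices meet these edges.

\smallskip
\textit{Case 1: $\sum_{v\in K}h(v)\equiv|R|\pmod2$.} Take a solution $(\omega,t)$ for $(G[K\setminus R],h,0)$. The bipartite graph between $R$ and $K\setminus R$ is connected, since every cluster contains a red neighbor of $z$. By Lemma~\ref{route}, we can sign it so that its sums on $K\setminus R$ are given by $t$ and all red vertices, except possibly one, have odd values. By~\eqref{eq:handshake}, the last red vertex has an odd value too. This signing is as required.

\smallskip
\textit{Case 2: $\sum_{v\in K}h(v)\not\equiv|R|\pmod2$.} Call a signing \textit{admissible} on a union of clusters if its red vertices have odd values, its blue vertices have even values, and its adjacent blue vertices have different values. If a signing is admissible on $K\setminus\{z\}$, then $\sigma(z)$ is odd by~\eqref{eq:handshake}. So we need an admissible signing in which $\sigma(z)$ differs from the values of the red neighbors of $z$. The union of the mixed clusters and the individual pure clusters can be signed independently, each together with its edges to $z$.

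We begin with the mixed clusters. Let $S_1$ be the set of their blue vertices, and fix a solution for $(G[S_1],h,0)$, with vertex part $t_1$. The bipartite graph between $S_1$ and $R_1\cup\{z\}$ is connected, since every mixed cluster contains a blue neighbor of $z$. Apply Lemma~\ref{route} to it with $r_0=z$. We require the sums $t_1$ on $S_1$, even sums on $R_1\cap N_G(z)$, and odd sums on the rest of $R_1$. Then every choice of signs $\pm1$ for the edges from $z$ to $R_1$ is admissible. Each of these edges gives an edge switch, and there is at least one, namely $zz_1$.

The next claim describes the pure clusters by switches as well. The \textit{contribution} of a cluster is the sum of the signs on its edges to $z$.

\begin{claim}\label{pure}
For each pure cluster $Q$, there are an integer $c_Q$ and a finite, possibly empty, list of switches with the following property. Choose one pair from each switch, and let $m$ be an integer different from all chosen second entries. Then $Q$ has an admissible signing in which no red vertex has value $m$, and whose contribution is $c_Q$ plus the sum of the chosen first entries.
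\end{claim}

\begin{proof}[Proof of the claim]
Let $Q$ have $k$ red vertices, let $D$ be twice the sum of their degrees in $G$, and let $S_Q$ be the set of its blue vertices. Take a solution $(\omega,t)$ for $(G[S_Q],h,0)$, with total $\tau$. We consider extensions of $\omega$ to $G[Q]$ in which the edges from each blue vertex $b$ to red vertices have sum $t(b)$. For a red vertex $r$, let $o(r)$ be its value without the sign of $zr$. Then $\sum_r o(r)=D+\tau$. By Lemma~\ref{route}, we can make all but at most one of the numbers $o(r)$ even.

If $\tau$ is even, then all of them are even. We take $c_Q=0$ and the edge switches of the $k$ edges to $z$.

So assume that every solution has an odd total. Call an extension as above a \textit{position} if exactly one red vertex $r$ has odd $o(r)$, and call this vertex the \textit{pivot}. Every solution has a position. A position becomes an admissible signing when the edge from $z$ to the pivot gets the sign $0$ and the other $k-1$ edges to $z$ get arbitrary signs $\pm1$.

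Suppose that the pivot $r$ and another red vertex $r'$ have a common blue neighbor $b$ with $|\omega(br)+\omega(br')|\le1$. For some $\delta\in\{-1,1\}$, we can add $\delta$ to $\omega(br)$ and subtract it from $\omega(br')$ without leaving $\{-1,0,1\}$. This \textit{move} gives a position with pivot $r'$. Let $q$ be $o(r)$ before the move, and let $q'$ be $o(r')$ after it. In each of the two positions, use the sign $\delta$ on whichever of $zr,zr'$ does not lead to the pivot. Then the values of $r$ and $r'$ are
\[
q,\ q'+2\delta\quad\text{before the move},\qquad q+2\delta,\ q'\quad\text{after the move}.
\]
If $q\ne q'$, these two sets of values are disjoint, so one of them avoids $m$. The move affects no other red vertex. In this case we take $c_Q=\delta$ and the edge switches of the other $k-2$ edges to $z$.

We may therefore assume that, for every solution, the number $o(\text{pivot})$ is preserved by all moves. The pivot can be passed from $r$ to any red vertex $r'$ with which it has a common blue neighbor $b$. Indeed, if one move does not suffice, then $\omega(br)=\omega(br')\ne0$. Since $|t(b)|\le1$, some red neighbor $r''$ of $b$ has $\omega(br'')=-\omega(br)$. We move the pivot to $r''$, which makes $\omega(br'')=0$, and then to $r'$.

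As the cluster is connected, there is a sequence of moves during which every red vertex is the pivot at some time. A move changes $o$ only at the old and the new pivot, each by $\pm1$. So in the final position the pivot has $o=q$ for some $q$, and every other red vertex has $o=q\pm1$. We can then sign the edges to $z$ so that \textit{all} red vertices of $Q$ have value $q$. The contribution of this signing is
\[
c=kq-D-\tau.
\]

Since the totals are odd, Lemma~\ref{finite}(2) gives two solutions with different totals. They lead to two such signings, with different pairs $(c,q)$ and $(\tilde c,\tilde q)$. Say $c\le\tilde c$. There are three possibilities.
\begin{enumerate}
\item If $c=\tilde c$, then $q\ne\tilde q$, and one of the two signings avoids $m$. Take $c_Q=c$ and no switches.
\item If $c<\tilde c$ and $\tilde q-q\le\tilde c-c$, take $c_Q=0$ and the single switch $(c,q),(\tilde c,\tilde q)$.
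\item Suppose $c<\tilde c$ and $\tilde q-q>\tilde c-c$. Both $c$ and $\tilde c$ are sums of $k-1$ signs $\pm1$, so $\tilde c-c\ge2$ and hence $\tilde q-q>2$. In the second signing, change the nonzero signs at $z$ so that the contribution becomes $c$. All red values remain at least $\tilde q-2>q$. We use this signing if $m=q$, and the first signing otherwise. Take $c_Q=c$ and no switches.\qedhere
\end{enumerate}
\end{proof}

Collect the switches of the mixed and the pure clusters. If there are at least two, apply Lemma~\ref{switch} with
\[
c=2\deg_G(z)+\sum_{b\in S_1\cap N_G(z)}\omega(zb)+\sum_{Q\text{ pure}}c_Q.
\]
Let $m$ be $c$ plus the sum of the chosen first entries. Sign the edges from $z$ to $R_1$ according to the chosen pairs, and sign the pure clusters by Claim~\ref{pure}. Then $\sigma(z)=m$, and no red neighbor of $z$ has this value.

It remains to treat the case where the only switch is that of $zz_1$. Then $z_1$ is the only neighbor of $z$ in $R_1$, and each pure cluster $Q$ can avoid any given value while contributing $c_Q$. Fix these contributions and put $\omega(zz_1)=1$. It is enough to find two admissible signings of the mixed clusters with different values of $\sigma(z)-\sigma(z_1)$, since one of them then has $\sigma(z)\ne\sigma(z_1)$.

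Suppose $\ell=3$. The blue vertex $z_2$ is adjacent to $z$ and $z_1$. If $\omega(z_2z)=\omega(z_2z_1)\ne0$, then another edge from $z_2$ to $R_1$ has the opposite sign, and we exchange its sign with that of $z_2z$. This preserves admissibility, so we may assume $|\omega(z_2z)+\omega(z_2z_1)|\le1$. Now add a suitable $\delta\in\{-1,1\}$ to $\omega(z_2z)$, subtract it from $\omega(z_2z_1)$, and change $\omega(zz_1)$ to $0$. All blue values and all parities are preserved, while $\sigma(z)-\sigma(z_1)$ changes by $2\delta$.

Suppose $\ell\ge5$. Let $J$ consist of $zz_1$ and the nonzero edges between $S_1$ and $R_1\cup\{z\}$. Every edge of $Z$ other than $zz_1$ joins $S_1$ to $R_1\cup\{z\}$. If $z_1z_2\notin J$, replace $J$ by its symmetric difference with the edge set of $Z$. This preserves the parities of all degrees in $J$. As in Lemma~\ref{route}, we can sign the new $J$, with $0$ on the removed edges, so that the sums on $S_1$ are again given by $t_1$. Hence there is an admissible signing with $\omega(z_1z_2)\ne0$. Reversing this sign changes $\sigma(z_1)$ and $\sigma(z_2)$ by $\pm2$ and changes no other value. The result is admissible, because all neighbors of $z_2$ are red. This completes Case 2.
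\end{proof}

\section{Borel, Baire measurable, and measurable weightings}\label{sec:definable}

We can now assemble the pieces. The separation hypothesis is needed at only one scale.

\begin{theorem}\label{scale}
Suppose $G=(X,E)$ is a locally finite Borel graph without isolated edges. If there is a Borel set $U\subseteq X$ such that all components of $G^{25}[U]$ and of $G[X\setminus U]$ are finite, then $G$ has a Borel vertex-coloring $3$-edge weighting.
\end{theorem}

\begin{proof}
After adding all finite components of $G$ to $U$, we may assume that $U$ meets every component of $G$.

Let $Y$ be a component of $G^{25}[U]$, and put $D_Y=B_G(Y,11)$. In each component of $G[D_Y]$, choose a vertex $x\in Y$ and, by Theorem~\ref{absorb}, an absorbing set inside $B_G(x,10)$. This set and all its neighbors lie in that component of $G[D_Y]$. Let $K_Y$ be the union of the chosen absorbing sets, which are pairwise disjoint and nonadjacent.

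Every component of $G[D_Y\setminus K_Y]$ has a neighbor in $K_Y$. Let $P_Y$ be given by Lemma~\ref{extend} for $K=K_Y$ and $C=D_Y\setminus K_Y$, and put $T_Y=K_Y\cup P_Y$. Then
\[
B_G(Y,11)\subseteq T_Y\subseteq B_G(Y,12),
\]
and all edges leaving $K_Y$ end in $P_Y$. Distinct components $Y$ have distance at least $26$, so the finite sets $T_Y$ are pairwise disjoint and nonadjacent. Let $T$ be their union. We sign the edges in three rounds.

\textit{Round 1.} Let $C$ be a component of $G[X\setminus T]$. Since $U\subseteq T$, the set $C$ is finite and has a neighbor in $T$. Apply Lemma~\ref{extend} with $K=T$. Here $P=C$, and no signs are prescribed. Taking $p=0$, we sign all edges meeting $C$ so that $\sigma$ is proper on $G[C]$ and even at the vertices adjacent to $T$.

\textit{Round 2.} For each $Y$, the edges from $P_Y$ to $X\setminus T_Y$ end outside $T$, so they were signed in Round 1. Use the property of $P_Y$ with $p=1$ to sign the remaining edges meeting $P_Y$. Then $\sigma$ is proper on $G[P_Y]$ and odd at every vertex of $P_Y$ with a neighbor outside $P_Y$.

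\textit{Round 3.} Only the edges inside the absorbing sets remain. Sign them so that $\sigma$ is proper on each absorbing set and even at its vertices adjacent to $P_Y$.

Every edge either lies inside one of the pieces just treated, or joins some $P_Y$ to $K_Y$ or to $X\setminus T$. In the second case, one end has an odd value and the other has an even value. Thus $\sigma$ is a proper coloring of $G$. Each of the finitely many stages of the construction chooses among finitely many configurations on each member of a Borel family of finite sets. Hence the signing $\omega$ can be chosen Borel, and $\omega+2$ is the required weighting.
\end{proof}

\begin{remark}\label{countable}
For a finite graph we may take $U=X$, which recovers Theorem~\ref{keusch}. For a connected locally finite graph with a base vertex $x_0$, we may take for $U$ the set of vertices whose distance from $x_0$ is divisible by $26$.
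\end{remark}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{classes}]
If $\asi(G)\le1$, take a partition $X=U_0\sqcup U_1$ as in the definition, with $r=25$, and apply Theorem~\ref{scale} to $U=U_0$. The corollary follows by Theorem~\ref{known}(3).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{baire} and~\ref{measure}]
By Theorem~\ref{known}, there is a $G$-invariant Borel set $X'$, comeager or conull respectively, with $\asi(G[X'])\le1$. By invariance, $G[X']$ has no isolated edges, so Theorem~\ref{main} gives a Borel vertex-coloring $3$-edge weighting of it. On each remaining component, choose any vertex-coloring $3$-edge weighting. One exists by~\cite{Sta23}, or by Remark~\ref{countable}.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Arbitrary Borel graphs}

Absorbing sets exist in every graph without isolated edges. Finiteness of the other pieces is essential only for applying Lemma~\ref{finite}(1). As a result, Question~\ref{mainq} reduces to a problem about total weightings.

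\begin{proposition}\label{reduction}
Let $G=(X,E)$ be a locally finite Borel graph without isolated edges. Suppose that $(G[L],h,p)$ has a Borel solution for every Borel set $L\subseteq X$, every Borel $h:L\longrightarrow\mathbb Z$, and every $p\in\{0,1\}$. Then $G$ has a Borel vertex-coloring $3$-edge weighting.
\end{proposition}

\begin{proof}
Take a Borel maximal independent set of $G^{21}$, which exists by~\cite[Propositions~4.2 and~4.5]{KST99}. For each of its points $x$, choose an absorbing set in $B_G(x,10)$. These sets are pairwise disjoint and nonadjacent. Let $L_i$ be the set of vertices at distance $i$ from their union, so that $X=L_0\cup\dots\cup L_{31}$.

For $i=31,\dots,1$ in turn, let $h(v)$ be $2\deg_G(v)$ plus the signs already placed at $v\in L_i$, and take a Borel solution $(\omega,t)$ for $(G[L_i],h,i\bmod 2)$. For each $v\in L_i$, put the sign $t(v)$ on one edge from $v$ to $L_{i-1}$ and the sign $0$ on the others. The values on $L_i$ are then proper and have the parity of $i$. Finally, complete the signing on the absorbing sets.
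\end{proof}

\begin{question}
Does $(H,h,p)$ have a Borel solution for every locally finite Borel graph $H$, every Borel integer-valued $h$, and every $p\in\{0,1\}$?
\end{question}

\subsection{Measurable weightings without hyperfiniteness}

Chen and Dai~\cite[Theorem~1.8]{CD26} treat the measure-preserving graphs that have a measurable $3$-coloring, and Theorem~\ref{measure} treats the hyperfinite ones. Neither result contains the other.

\begin{question}
Does every locally finite probability measure-preserving Borel graph without isolated edges have a measurable vertex-coloring $3$-edge weighting?
\end{question}

\end{document}
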